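\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\qi}[1]{\langle #1\rangle}
\newcommand{\cA}{(\mathcal A)}
\newcommand{\cC}{(\mathcal C)}
\newcommand{\cP}{(\mathcal P)}

\title{A short passage from quasi- to quantum Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Lauve's theorem that all relations among
quantum Pl\"ucker coordinates follow from the quasi-Pl\"ucker relations of
Gelfand and Retakh. A null vector replaces the calculus of quasideterminants.
An algebra of square-zero variables replaces both the inductive reduction of
the Young symmetry relations and the appeal to the basis theorem of Taft and
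Towber.
\end{abstract}

\section*{Introduction}

The quantum Grassmannian, sought by Manin \cite{Man}, was constructed by
Lakshmibai and Reshetikhin \cite{LR} and by Taft and Towber \cite{TT}. Its
coordinates are the maximal quantum minors $[I]$ of a $q$-generic matrix.
Gelfand and Retakh \cite{GR} later attached coordinates $r_{ji}^M$ to matrices
over any division ring. Lauve's Quasi-Specialization Theorem \cite{Lau} joins
the two theories: once the minors are known to be $q$-alternating and weakly
$q$-commuting, all their relations follow from the quasi-Pl\"ucker relations
among the $r_{ji}^M$. For a $4\times2$ matrix, one such relation reads
\[
[13][23]^{-1}[24][14]^{-1}+[12][32]^{-1}[34][14]^{-1}=1,
\]
and multiplying by $[23]$ on the left and $[14]$ on the right leads to the
Young symmetry relation
\[
[12][34]-q^{-1}[13][24]+q^{-2}[23][14]=0.
\]

The proof in \cite{Lau}, which is the one referred to in later work
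\cite{Lau2,LauRet}, surrounds this clearing of denominators with three pieces
of theory. We keep the clearing of denominators and replace all three.

The first piece establishes the quasi-Pl\"ucker relations and translates them
into minors. It uses column operations on quasideterminants, the homological
relations, the Krob--Leclerc expansion, the centrality of the quantum
determinant, and its factorization into quasideterminants. We need none of
these. Both a quasideterminant and a quantum minor are the product of one row
with a null vector of the other rows, and that vector is unique up to a factor
which cancels in ratios.

The second piece is an induction reducing the Young symmetry relations of
order $r$ to those of order $r-1$. We encode products of two coordinates as
monomials in square-zero variables with sum $s$. The relations of order one
become the multiples of $s$, and the relation of order $r$ becomes $s^r$.

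The third piece, quoted in \cite{Lau} without proof, is the basis theorem of
\cite{TT}: the alternating and Young symmetry relations generate all
relations among the minors. The same encoding proves this in about a page
(Section~\ref{sec:standard}). A reader content to quote it, under the
hypotheses of \cite{Lau}, may omit that page. Apart from linear algebra, our
only outside input is that the quantum matrix algebra is an iterated skew
polynomial ring.

Several of our tools are borrowed. The treatment of quantum minors by exterior
algebra is Manin's \cite{Man}; see \cite{CFRS} for its use in Cramer's rule and
in a Pl\"ucker relation. That quasi-Pl\"ucker coordinates express one row in
terms of others is due to Gelfand and Retakh \cite{GR,GGRW}. Straightening,
followed by a comparison of diagonal terms, is the classical route to a basis
theorem \cite{Hod,Stu}; the quantum standard basis appears in \cite{LR,KLR},
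the latter straightening by generalized Pl\"ucker relations. Our element $s$
is modeled on the lowering operator of quantum skew Howe duality \cite{CKM},
though we use no representation theory. Finally, the commutative case of
Lemma~\ref{lem:ballot} is known from the explicit Gr\"obner bases of
\cite{BMV,JLMOS}, and our proof of it adapts a familiar induction for the
strong Lefschetz property.

We treat the classical, quantum and generic settings in turn, and prove the
theorem in Section~\ref{sec:passage}. The following conventions hold
throughout.
\begin{itemize}
\item[] The integers $d,n$ satisfy $0<d<n$, and $[n]=\{1,\dots,n\}$. A subset
of $[n]$ is identified with its increasing tuple. We write $I|J$ for the
concatenation of two tuples and $\ell(I)$ for the number of inversions of $I$.
\item[] The rows of an $n\times d$ matrix $A=(a_{ik})$ are $a_1,\dots,a_n$,
and $A_I$ is the matrix formed by the rows listed in $I$.
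\item[] $K$ is a field and $q\in K$ is nonzero. Put $t=q^{-2}$ and
$\qi{k}=1+t+\dots+t^{k-1}$. We assume only that $\qi{k}\ne0$ for
$1\le k\le d$. This covers the setting of \cite{Lau}, where $K$ has
characteristic $0$ and $q$ is not a root of unity.
\item[] For $T\subseteq[n]$ and nonzero $u\in K$, the $K$-algebra $E_u(T)$ has
generators $z_i$ $(i\in T)$ and relations $z_i^2=0$, $z_jz_i=uz_iz_j$ $(i<j)$.
For a tuple $B$ put $z_B=z_{b_1}z_{b_2}\cdots$. The $z_B$ indexed by subsets
of $T$ form a basis.
\end{itemize}

\section{Classical Setting}

The commutative case serves as our model. Let $p_I=\det A_I$ and $|M|=d-1$.
Expansion along the first row gives $p_{j|M}=a_j\gamma_M$, where the column of
cofactors $\gamma_M$ satisfies $A_M\gamma_M=0$. The ratio $p_{j|M}/p_{i|M}$
can therefore be computed from any nonzero null vector of $A_M$. If
$p_L\neq0$, Cramer's rule says
\[
a_i=\sum_{j\in L}p_{i|L\setminus j}\,p_{j|L\setminus j}^{-1}\,a_j .
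\]
Multiplying by $\gamma_M$ on the right and by $p_L$ on the left gives a
Pl\"ucker relation. Along the way, $p_L$ has to be moved only past minors that
differ from it in one row.

\section{Quantum Setting}

\subsection{Quantum Minors}

\begin{defn}
An $n\times d$ matrix $A$ over a $K$-algebra $R$ is \emph{$q$-generic} if
\begin{equation}\label{eq:generic}
\begin{aligned}
a_{il}a_{ik}&=q\,a_{ik}a_{il} &&(k<l),\\
a_{jk}a_{ik}&=q\,a_{ik}a_{jk} &&(i<j),\\
a_{jk}a_{il}&=a_{il}a_{jk} &&(i<j,\ k<l),\\
a_{jl}a_{ik}&=a_{ik}a_{jl}+(q-q^{-1})a_{il}a_{jk} &&(i<j,\ k<l).
\end{aligned}
\end{equation}
Its \emph{quantum Pl\"ucker coordinates} are the minors
\[
[I]=\sum_{\sigma\in\mathfrak S_d}(-q)^{-\ell(\sigma)}
a_{i_1,\sigma1}\cdots a_{i_d,\sigma d}\qquad(I\in[n]^d).
\]
\end{defn}

Every term of $[I]$ starts with an entry of row $i_1$. So for each $M$ of size
$d-1$ there is a column $\gamma_M\in R^d$ with
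\begin{equation}\label{eq:cofactor}
[j|M]=a_j\gamma_M\qquad\text{for all }j\in[n].
\end{equation}

We state the relations of interest for an arbitrary family
$f=(f_I)_{I\in[n]^d}$ in $R$.
\begin{itemize}
\item[$\cA$] \emph{Alternating relations.} If $I$ repeats an index, then
$f_I=0$. Otherwise $f_I=(-q)^{-\ell(I)}f_{\bar I}$, where $\bar I$ is the
underlying set.
\item[$\cC$] \emph{Weak $q$-commuting relations.} For sets $M$ of size $d-1$
and $i<j$ outside $M$,
\[
f_{j\cup M}f_{i\cup M}=q\,f_{i\cup M}f_{j\cup M}.
\]
\item[$(\mathcal Y_r)$] \emph{Young symmetry relations of order $r$}, where
$1\le r\le d$. For sets $I,J$ of sizes $d+r$ and $d-r$,
\[
Y_{I,J}:=\sum_{\Lambda\subseteq I,\ |\Lambda|=r}
(-q)^{-\ell(I\setminus\Lambda|\Lambda)}f_{I\setminus\Lambda}f_{\Lambda|J}=0.
\]
\end{itemize}
When a set $I$ of size $d+1$ is understood, we abbreviate
\[
c_i=(-q)^{-\ell(I\setminus i|i)}f_{I\setminus i},\qquad\text{so that}\qquad
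Y_{I,J}=\sum_{i\in I}c_if_{i|J}.
\]
If $I=M\cup\{i,j\}$ with $|M|=d-1$ and $i<j$, then
$\ell(I\setminus i|i)+\ell(i|M)=d$, while the same sum for $j$ is $d-1$.
Hence, given $\cA$, the relation $\cC$ is equivalent to
\begin{equation}\label{eq:twoterm}
c_if_{i|M}+c_jf_{j|M}=0,
\end{equation}
which is symmetric in $i$ and $j$.

\begin{prop}\label{prop:AC}
The minors $f_I=[I]$ of a $q$-generic matrix satisfy $\cA$ and $\cC$.
\end{prop}

\begin{proof}
In $R\otimes E_{-1/q}([n])$ put $\xi_i=\sum_{k\le d}a_{ik}z_k$. For $k<l$, the
coefficients of $z_kz_l$ in $\xi_i^2$ and in $\xi_i\xi_j+q\xi_j\xi_i$ $(i<j)$
are
\[
a_{ik}a_{il}-q^{-1}a_{il}a_{ik}\qquad\text{and}\qquad
a_{ik}a_{jl}-q^{-1}a_{il}a_{jk}+q\,a_{jk}a_{il}-a_{jl}a_{ik}.
\]
Both vanish by \eqref{eq:generic}, so the $\xi_i$ obey the relations of the
$z_i$. Since $\xi_{i_1}\cdots\xi_{i_d}=[I]\,z_1\cdots z_d$, we obtain $\cA$.

The system \eqref{eq:generic} is invariant under transposition, so the
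elements $\eta_k=\sum_ia_{ik}z_i$ obey the same relations, and
$\eta_1\cdots\eta_d\,\eta_k=0$. For a set $L$, the coefficient of $z_L$ in
$\eta_1\cdots\eta_d$ is
$\sum_\sigma(-q)^{-\ell(\sigma)}a_{l_{\sigma1},1}\cdots a_{l_{\sigma d},d}$.
This equals $[L]$, because sorting a term by rows uses only the third relation
in \eqref{eq:generic}, and $\ell(\sigma^{-1})=\ell(\sigma)$. Taking the
coefficient of $z_I$ in $\eta_1\cdots\eta_d\,\eta_k$ for each $k$, with
$I=M\cup\{i,j\}$, gives $\sum_{m\in I}c_ma_m=0$. Multiply on the right by
$\gamma_M$. By \eqref{eq:cofactor} and $\cA$, what remains is
\eqref{eq:twoterm}.
\end{proof}

\subsection{Young Symmetry Relations}

From now on we use the algebras $E_t(T)$, where $t=q^{-2}$, and write
$s_T=\sum_{i\in T}z_i$. Let $U,N\subseteq[n]$ have sizes $d+r$ and $d-r$, with
$1\le r\le d$. Given a family $f$, define a $K$-linear map
$\phi:E_t(U)\to R$, zero outside degree $r$, by
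\begin{equation}\label{eq:phi}
\phi(z_B)=(-q)^{-\ell(U\setminus B|B)}f_{U\setminus B}f_{B|N}
\qquad(B\subseteq U,\ |B|=r).
\end{equation}

\begin{lem}\label{lem:phi}
If $f$ satisfies $\cA$ and $(\mathcal Y_1)$, then $\phi(s_Uw)=0$ for all
$w\in E_t(U)$.
\end{lem}

\begin{proof}
Formula \eqref{eq:phi} remains true when $B$ is listed in any order: each
inversion contributes $t$ on the left, and $(-q)^{-1}$ twice on the right. We
may take $w=z_B$ for a set $B$ of size $r-1$. With $I=U\setminus B$ we have
$\ell(I\setminus i|i|B)=\ell(I\setminus i|i)+\ell(I|B)$, so
\[
\phi(s_Uz_B)=\sum_{i\in I}\phi(z_{i|B})
=(-q)^{-\ell(I|B)}\sum_{i\in I}c_if_{i|B|N}.
\]
By $\cA$, the last sum is zero if $B$ meets $N$, and otherwise is a multiple
of $Y_{I,B\cup N}=0$.
\end{proof}

\begin{cor}\label{cor:young}
The relations $\cA$ and $(\mathcal Y_1)$ imply $(\mathcal Y_r)$ for every $r$.
\end{cor}

\begin{proof}
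We have $s_U^r=\kappa\sum_{|B|=r}z_B$, where
$\kappa=\sum_{\sigma\in\mathfrak S_r}t^{\ell(\sigma)}=\qi1\cdots\qi r\neq0$.
Thus $\kappa\,Y_{U,N}=\phi(s_U^r)=0$.
\end{proof}

\subsection{Standard Products}\label{sec:standard}

For sets $I,J$ of size $d$, write $I\le J$ if $i_k\le j_k$ for all $k$. A
product $f_{I_1}\cdots f_{I_m}$ $(m\ge0)$ is \emph{standard} if
$I_1\le\dots\le I_m$. We also order sets of equal size lexicographically: of
two sets, the \emph{earlier} contains the least element of their symmetric
difference. A homogeneous element of $E_t(T)$ \emph{begins with} $z_B$ if $B$
is the earliest set with a nonzero coefficient in it.

\begin{lem}\label{lem:ballot}
Let $B\subseteq T$, $|B|\le d$ and $k\ge0$. Suppose that some initial segment
$S$ of $T$, possibly empty, satisfies $|S\cap B|-|S\setminus B|\ge k$. Then
$s_T^kw$ begins with $z_B$ for some homogeneous $w\in E_t(T)$.
\end{lem}

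\begin{proof}
Use induction on $|T|$. If $k=0$, take $w=z_B$. Otherwise $1\le k\le d$ and
$S$ contains $i=\min T$. Put $s=s_{T\setminus i}$. From $sz_i=tz_is$ and
$z_i^2=0$ we get
\[
s_T^k=\qi k\,z_is^{k-1}+s^k,\qquad\qquad
s_T^k\bigl(s-t^{-k}\qi k\,z_i\bigr)=s^{k+1}.
\]
If $i\in B$, induction gives $w\in E_t(T\setminus i)$ such that $s^{k-1}w$
begins with $z_{B\setminus i}$. Sets containing $i$ come first, so $s_T^kw$
begins with $z_B$ by the first identity. If $i\notin B$, induction gives $w$
such that $s^{k+1}w$ begins with $z_B$, and the second identity finishes the
proof.
\end{proof}

\begin{prop}[Straightening]\label{prop:span}
The $K$-algebra with generators $f_I$ and relations $\cA$ and $(\mathcal Y_1)$
is spanned by standard products.
\end{prop}

\begin{proof}
By $\cA$, it is spanned by products indexed by sets. Suppose $I\not\le J$, say
$i_k>j_k$, and put
\[
U=I\cup J,\qquad N=I\cap J,\qquad T=U\setminus N,\qquad B=J\setminus I.
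\]
The interval $\{1,\dots,j_k\}$ contains more elements of $J$ than of $I$, so
by Lemma~\ref{lem:ballot} some $s_Tw\in E_t(T)$ begins with $z_B$. By $\cA$,
the map $\phi$ kills every monomial with an index in $N$. Hence
$\phi(s_Tw)=\phi(s_Uw)=0$. For $B'\subseteq T$ of size $|B|$, the element
$\phi(z_{B'})$ is a power of $-q$ times $f_{U\setminus B'}f_{B'\cup N}$. We
have therefore written $f_If_J$ as a combination of products $f_{I'}f_{J'}$
with $J'$ later than $J$.

Applied to two adjacent factors of a nonstandard product
$f_{I_1}\cdots f_{I_m}$, this rule makes the sequence $(I_m,\dots,I_1)$
lexicographically later. There are finitely many such sequences, so the
rewriting terminates.
\end{proof}

Let $X=(x_{ik})$ be the universal $q$-generic matrix, whose entries generate a
$K$-algebra subject only to \eqref{eq:generic}. This algebra is an iterated
skew polynomial ring in the $x_{ik}$, taken in lexicographic order (see
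\cite[Chapter~I.2]{BG} or the introduction of \cite{KLR}). So the ordered
monomials form a basis, and the algebra is a noetherian domain, which embeds
in a division algebra.

\begin{prop}\label{prop:indep}
The standard products of minors of $X$ are linearly independent over $K$.
\end{prop}

\begin{proof}
Give $x_{ik}$ the weight $ik$, and a word the sum of the weights of its
letters. Since $il+jk<ik+jl$ for $i<j$ and $k<l$, the relations
\eqref{eq:generic} make any two letters commute up to a nonzero scalar, modulo
lighter words. By induction on weight, each word is a nonzero multiple of its
ordered rearrangement plus a combination of lighter ordered monomials.

By the same inequality, for a set $I$ the diagonal word
$x_{i_11}\cdots x_{i_dd}$ is heavier than every other word in $[I]$. Thus
$[I_1]\cdots[I_m]$ has a unique heaviest ordered monomial, made of the letters
of the $m$ diagonal words. Its letters from column $k$ list the $k$th entries
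of $I_1,\dots,I_m$, and in a standard product these entries increase weakly.
So distinct standard products have distinct heaviest monomials.
\end{proof}

\section{Generic Setting}

\subsection{Quasi-Pl\"ucker Coordinates}

Here $A$ is any $n\times d$ matrix over a division ring $D$. Let $|M|=d-1$.
Choose a column index $k$, let a prime denote deletion of column $k$, and let
$b$ be column $k$ of $A_M$.

\begin{defn}[\cite{GR}]
The \emph{quasideterminants} and \emph{quasi-Pl\"ucker coordinates} of $A$ are
\[
|A_{j|M}|_{jk}=a_{jk}-a_j'(A_M')^{-1}b,\qquad\qquad
r_{ji}^M=|A_{j|M}|_{jk}\,|A_{i|M}|_{ik}^{-1},
\]
for any $k$ such that the inverses exist.
\end{defn}

\begin{lem}\label{lem:null}
If $A_{i|M}$ is invertible, then $r_{ji}^M$ is defined for all $j$, and
\[
r_{ji}^M=(a_jv)(a_iv)^{-1}
\]
for every nonzero column $v$ with $A_Mv=0$.
\end{lem}

\begin{proof}
As $A_M$ has rank $d-1$, some $A_M'$ is invertible, and $v$ is unique up to a
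right factor, which cancels in the ratio. Also $a_iv\ne0$, since $A_{i|M}$ is
invertible. Whenever $A'_M$ is invertible we may take $v_k=1$, with the other
entries given by $-(A_M')^{-1}b$. Then $a_jv=|A_{j|M}|_{jk}$.
\end{proof}

\subsection{Quasi-Pl\"ucker Relations}

\begin{prop}[Gelfand--Retakh]\label{prop:P}
If $|L|=d$ and the matrices $A_L$ and $A_{i|M}$ are invertible, then
\[
\sum_{j\in L}r_{ij}^{L\setminus j}\,r_{ji}^M=1.
\]
\end{prop}

\begin{proof}
Write $a_i=\sum_{j\in L}\lambda_ja_j$. Multiplying by a nonzero null vector of
$A_{L\setminus j}$ shows that $\lambda_j=r_{ij}^{L\setminus j}$. Now multiply
instead by $v(a_iv)^{-1}$, where $v$ is a nonzero null vector of $A_M$.
\end{proof}

\section{From Quasi to Quantum}\label{sec:passage}

\subsection{Coordinates}

\begin{prop}\label{prop:ratio}
Let $A$ be $q$-generic over a division $K$-algebra. If $[i|M]\ne0$, then
$A_{i|M}$ is invertible and $r_{ji}^M=[j|M]\,[i|M]^{-1}$ for all $j$.
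\end{prop}

\begin{proof}
Put $L=i\cup M$. By \eqref{eq:cofactor} and $\cA$, the product of $A_L$ with
the matrix of columns $\gamma_{L\setminus l}$ $(l\in L)$ is diagonal, with
nonzero diagonal entries $[l|L\setminus l]$. So $A_L$ is invertible, and we
may take $v=\gamma_M$ in Lemma~\ref{lem:null}.
\end{proof}

In terms of $f_I=[I]$, the quasi-Pl\"ucker relations of a $q$-generic matrix
therefore read
\begin{equation}\tag{$\mathcal P$}
\sum_{j\in L}f_{i|L\setminus j}\,f_{j|L\setminus j}^{-1}\cdot
f_{j|M}\,f_{i|M}^{-1}=1
\qquad(i\notin L;\ f_L\text{ and }f_{i|M}\text{ invertible}).
\end{equation}

\subsection{Relations}

A \emph{relation among the quantum Pl\"ucker coordinates} is a noncommutative
polynomial over $K$ in the symbols $f_I$ that vanishes on the minors of every
$q$-generic matrix, or equivalently on those of $X$. As in \cite{Lau}, the
consequences of $q$-genericity that we add to the quasi-Pl\"ucker relations
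are $\cA$ and $\cC$.

\begin{thm}[Quasi-Specialization]\label{thm:main}
The minors of a $q$-generic $n\times d$ matrix over a division $K$-algebra
satisfy $\cA$, $\cC$ and the quasi-Pl\"ucker relations $\cP$, and all
relations among the quantum Pl\"ucker coordinates follow from these.

Precisely, let $f$ be any family in a $K$-algebra, each member zero or
invertible, that satisfies $\cA$, $\cC$ and $\cP$. Then $f$ satisfies
$(\mathcal Y_r)$ for $1\le r\le d$, and $F(f)=0$ for every relation $F$ among
the quantum Pl\"ucker coordinates.
\end{thm}

\begin{proof}
The minors satisfy $\cA$, $\cC$ and $\cP$ by Propositions~\ref{prop:AC},
\ref{prop:P} and \ref{prop:ratio}.

Let $f$ be as stated, with $|I|=d+1$ and $|J|=d-1$. If every term of
$Y_{I,J}=\sum_{i\in I}c_if_{i|J}$ is zero, then $Y_{I,J}=0$. Otherwise choose
$i$ with $c_if_{i|J}\ne0$ and put $L=I\setminus i$. Then $f_L$ and $f_{i|J}$
are invertible, so $\cP$ holds with $M=J$. By \eqref{eq:twoterm},
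\[
c_i\,f_{i|L\setminus j}\,f_{j|L\setminus j}^{-1}=-c_j\qquad(j\in L).
\]
Multiplying $\cP$ by $c_i$ on the left and by $f_{i|J}$ on the right thus
gives
\[
-\sum_{j\in L}c_jf_{j|J}=c_if_{i|J},
\]
which is $Y_{I,J}=0$. This proves $(\mathcal Y_1)$, and
Corollary~\ref{cor:young} gives every $(\mathcal Y_r)$.

Now let $F$ be any relation. By Proposition~\ref{prop:span}, $F=F_0+F_1$,
where $F_0$ is a combination of standard products and $F_1$ lies in the ideal
generated by $\cA$ and $(\mathcal Y_1)$. We have just shown that $F_1$
vanishes on every family allowed in the theorem, and the minors of $X$ form
one. So $F_0$ vanishes on these minors, and $F_0=0$ by
Proposition~\ref{prop:indep}. Hence $F(f)=F_1(f)=0$.
\end{proof}

\noindent\textit{Remark.} (a) The deduction uses no matrix behind the family
$f$, and it allows some coordinates to vanish. (b) The equality $F=F_1$ is the
basis theorem of Taft and Towber, in Lauve's sharper form with $r=1$ only.

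\section{Further Steps}

Proposition~\ref{prop:ratio} used only that a minor is linear in its first
row, as in \eqref{eq:cofactor}, and alternating up to nonzero scalars. It
applies unchanged to any noncommutative determinant with these two properties.
It would be interesting to carry the rest of the argument over to the quantum
flag algebra of \cite{TT,Lau2}, where one must also reorder minors of
different sizes.

\begin{thebibliography}{99}

\bibitem{BMV}
N.~Bergeron, X.~Mootoo, and V.~Vyas, \emph{The Gr\"obner basis of a Catalan
path ideal}, arXiv:2201.04006.

\bibitem{BG}
K.~A. Brown and K.~R. Goodearl, \emph{Lectures on algebraic quantum groups},
Birkh\"auser, Basel, 2002.

\bibitem{CKM}
S.~Cautis, J.~Kamnitzer, and S.~Morrison, \emph{Webs and quantum skew Howe
duality}, Math. Ann. \textbf{360} (2014), 351--390.

\bibitem{CFRS}
A.~Chervov, G.~Falqui, V.~Rubtsov, and A.~Silantyev, \emph{Algebraic
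properties of Manin matrices II: $q$-analogues and integrable systems},
arXiv:1210.3529.

\bibitem{GGRW}
I.~Gelfand, S.~Gelfand, V.~Retakh, and R.~L. Wilson, \emph{Quasideterminants},
Adv. Math. \textbf{193} (2005), 56--141.

\bibitem{GR}
I.~Gelfand and V.~Retakh, \emph{Quasideterminants, I}, Selecta Math. (N.S.)
\textbf{3} (1997), 517--546.

\bibitem{Hod}
W.~V.~D. Hodge, \emph{Some enumerative results in the theory of forms}, Proc.
Cambridge Philos. Soc. \textbf{39} (1943), 22--30.

\bibitem{JLMOS}
F.~Jonsson Kling, S.~Lundqvist, F.~Mohammadi, M.~Orth, and
E.~S\'aenz-de-Cabez\'on, \emph{Gr\"obner bases, resolutions, and the Lefschetz
properties for powers of a general linear form in the squarefree algebra},
arXiv:2411.10209.

\bibitem{KLR}
A.~C. Kelly, T.~H. Lenagan, and L.~Rigal, \emph{Ring theoretic properties of
quantum Grassmannians}, J. Algebra Appl. \textbf{3} (2004), 9--30.

\bibitem{LR}
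V.~Lakshmibai and N.~Reshetikhin, \emph{Quantum flag and Schubert schemes},
Contemp. Math. \textbf{134} (1992), 145--181.

\bibitem{LauRet}
R.~Laugwitz and V.~Retakh, \emph{Algebras of quasi-Pl\"ucker coordinates are
Koszul}, arXiv:1703.08747.

\bibitem{Lau}
A.~Lauve, \emph{Quantum- and quasi-Pl\"ucker coordinates},
arXiv:math/0406062.

\bibitem{Lau2}
A.~Lauve, \emph{Quasideterminants and $q$-commuting minors},
arXiv:math/0602448.

\bibitem{Man}
Yu.~I. Manin, \emph{Quantum groups and noncommutative geometry}, Centre de
Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{Stu}
B.~Sturmfels, \emph{Algorithms in invariant theory}, Springer, Vienna, 1993.

\bibitem{TT}
E.~Taft and J.~Towber, \emph{Quantum deformation of flag schemes and Grassmann
schemes, I. A $q$-deformation of the shape-algebra for $\mathrm{GL}(n)$},
J. Algebra \textbf{142} (1991), 1--36.

\end{thebibliography}

\end{document}
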